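# Uniqueness of positive solutions: the logarithmic equation on all convex domains, and the sharp threshold on spherical annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u=u\log u^2$ has exactly one positive Dirichlet solution on every bounded convex domain of $\mathbb R^N$, for every $N$. This is the logarithmic case of the uniqueness conjecture for superlinear equations on convex domains. The proof also covers unbounded convex domains and convex potentials without symmetry. The solution is strongly log-concave and nondegenerate, and the logarithmic Sobolev constant satisfies a Brunn–Minkowski inequality. We also find the exact uniqueness threshold for radial solutions of $\Delta u-\lambda u+u^p=0$ on annuli of $\mathbb S^N$, answering a question of Shioji, Tanaka and Watanabe.

## 1. Known results and new results

Uniqueness of positive solutions of superlinear elliptic equations is usually proved by reduction to an ODE, as in [STW]. The main problem is to do without symmetry.

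Dancer [Da] conjectured that $-\Delta u=u^p$, with $p>1$ subcritical, has a unique positive Dirichlet solution on each bounded convex domain. In the plane, Lin [Li] proved uniqueness of the least energy solution. The full planar conjecture was recently proved by Chen, Luo, Peng, Zhong and Zhou [CL] for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy [BC] in general. Both proofs use Cauchy–Riemann systems and are two-dimensional.

For $N\ge3$, uniqueness is known for balls [GNN] and in perturbative regimes, such as $p$ near $1$ [Li, DGP] or $p$ nearly critical on symmetric domains [Gr]. To my knowledge, no superlinear equation of this kind was known to have a unique positive solution on all convex domains of any dimension $N\ge3$.

We prove such a theorem for the logarithmic Schrödinger equation
$$-\Delta u+Vu=u\log u^2,\qquad u>0\ \text{ in }\Omega. \tag{1}$$
Its nonlinearity is the limit of $\frac2{p-1}(u^p-u)$ as $p\downarrow1$. The best previous results are the following.

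- For $V=0$ and $\Omega$ bounded and convex, Gallo, Mosconi and Squassina [GMS] constructed one log-concave solution. They left open whether the solution is unique, whether the ground state is unique, and whether their solution is a ground state.
- For $\Omega=\mathbb R^N$, uniqueness up to translation is known when $V=0$ [DMS, Tr]. Radial solutions are unique for a class of radial potentials [ZZ], and ground states are classified for quadratic potentials [LMZ].

Throughout, $\Omega\subset\mathbb R^N$ is any nonempty open convex set, and $V\in C^2(\Omega)$ is convex with $0\le V(x)\le Ce^{C|x|}$. A *solution* is a function $u\in C^2(\Omega)$ satisfying (1) such that $\{u\ge\delta\}$ is a compact subset of $\Omega$ for each $\delta>0$. Thus $u$ vanishes on $\partial\Omega$ and at infinity.

We call $(\Omega,V)$ *confining* if all the sets $\{x\in\Omega:V(x)\le t\}$ are bounded. This holds whenever $\Omega$ is bounded. Put
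$$\mu(\Omega,V)=\inf\Big\{\int_\Omega\big(|\nabla\phi|^2+V\phi^2-\phi^2\log\phi^2\big):\ \phi\in H^1_0(\Omega),\ \|\phi\|_2=1\Big\}. \tag{2}$$

**Theorem A.** *Let $N\ge1$.*

1. *Any two solutions of (1) differ by a translation that preserves $\Omega$ and $V$.*
2. *Every solution satisfies $\nabla^2(-\log u)\ge I$.*
3. *If $(\Omega,V)$ is confining, then (1) has exactly one solution $u$. The function $u/\|u\|_2$ is the only nonnegative minimizer of (2), and $\mu(\Omega,V)=\log\int u^2$. The linearized operator $-\Delta+V-\log u^2-2$ has exactly one negative eigenvalue and trivial kernel.*

This answers the three questions of [GMS]. The bound in part 2 is attained by $u=e^{(N-|x|^2)/2}$ on $\mathbb R^N$ with $V=0$. There is also a consequence for power nonlinearities with a large linear term.

**Corollary.** *For each bounded convex $\Omega\subset\mathbb R^N$ and each $a>0$ there is $p_0>1$ such that $-\Delta u+\frac a{p-1}u=u^p$ has exactly one positive Dirichlet solution for $1<p<p_0$.*

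Brunn–Minkowski inequalities are known for the first eigenvalue [BL] and for sublinear problems [Co]. Theorem A gives a superlinear one.

**Theorem B.** *For bounded convex domains $\Omega_0,\Omega_1\subset\mathbb R^N$ and $0<t<1$,*
$$\mu\big((1-t)\Omega_0+t\Omega_1,0\big)\le(1-t)\,\mu(\Omega_0,0)+t\,\mu(\Omega_1,0).$$

Our last result concerns radial solutions on the annulus $\{\theta_1<\theta<\theta_2\}\subset\mathbb S^N$, where $0<\theta_1<\theta_2<\pi$:
$$u''+(N-1)\cot\theta\,u'-\lambda u+u^p=0,\quad u>0,\quad u(\theta_1)=u(\theta_2)=0. \tag{3}$$
Take $N=3$, $3/4<\lambda\le1$ and $(\theta_1,\theta_2)=(\varepsilon,\pi-\varepsilon)$ with $\varepsilon$ small. Improving [SW], Shioji, Tanaka and Watanabe [STW] proved uniqueness for $p$ up to an explicit number $I(\lambda)<1+3/\lambda$, and nonuniqueness for $p>1+3/\lambda$. They left the exact threshold open.

**Theorem C.** *Let $N\ge2$, $p>1$, $(N-2)p\le N+2$ and $(p-1)\lambda\le N$. Then (3) has at most one solution on every annulus.*

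*If instead $(N-2)p<N+2$ and $(p-1)\lambda>N$, then (3) has at least three solutions on $(\varepsilon,\pi-\varepsilon)$ for small $\varepsilon$.*

So the threshold in [STW] is exactly $p=1+3/\lambda$, and uniqueness holds at the threshold. Our conditions are those of the rigidity theorem of Bidaut-Véron and Véron [BV] on the closed sphere.

We do not prove Dancer's conjecture for pure powers when $N\ge3$. The cancellation in (6) below is special to the logarithm.

**Method.** Theorem A rests on a two-point maximum principle that compares the logarithmic gradients of two different solutions at two different points. It is inspired by the estimate of Andrews and Clutterbuck [AC] for a single eigenfunction. The operator we use generates two diffusions driven by the same noise, a device used by Borell [Bo]. No probability is needed below.

## 2. An estimate at the boundary and at infinity

For a solution $u$, put $W=V-\log u^2$, so that $\Delta u=Wu$.

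**Lemma 1.** *For each $k>0$ there is $C_k$ with $u(x)\le C_ke^{-k|x|}$. Moreover, there is $C_0$ such that*
$$(y-x)\cdot\nabla u(y)\le A(x)\sqrt{u(y)}\quad\text{for all }x,y\in\Omega,\qquad A(x)=V(x)+C_0(1+|x|). \tag{4}$$

*Proof.* Outside a large ball centred at $0$ we have $W\ge k^2$, while $\Delta e^{-k|x|}\le k^2e^{-k|x|}$. The maximum principle gives the first claim.

Let $K=\{u\ge e^{-3}\}$, so that $W\ge6$ outside $K$. Fix $x\in\Omega$. For $h>0$ write
$$\tilde y=y+h(y-x),\qquad \tilde u(y)=u(\tilde y),\qquad \tilde W(y)=W(\tilde y).$$
By convexity, $\Omega_h=\{y:\tilde y\in\Omega\}$ is contained in $\Omega$. We claim that, for small $h$,
$$F:=\tilde u-hA(x)\sqrt{\tilde u}-u\le0\quad\text{in }\Omega_h.$$
Dividing by $h$ and letting $h\to0$ then gives (4).

Suppose the claim fails. Since $F\le\tilde u$, the function $F$ attains a positive maximum at some $y\in\Omega_h$. There $\tilde u-u>hA(x)\sqrt{\tilde u}$.

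*Case $\tilde y\in K$.* For small $h$, the segment $[y,\tilde y]$ lies in a fixed compact neighbourhood of $K$ in $\Omega$. Hence $\tilde u-u\le Ch(1+|x|)$, with $C$ independent of $x$. This is a contradiction if $C_0\ge e^{3/2}C$.

*Case $\tilde y\notin K$.* We have $\Delta\tilde u=(1+h)^2\tilde W\tilde u$ and $\Delta\sqrt{\tilde u}\le\frac12(1+h)^2\tilde W\sqrt{\tilde u}$. Therefore, at $y$,
$$0\ge\Delta F\ge(1+h)^2\tilde W\Big(\tilde u-\tfrac12hA(x)\sqrt{\tilde u}\Big)-Wu\ge\tfrac12\tilde W(\tilde u-u)-(W-\tilde W)u.$$
Since $y=(\tilde y+hx)/(1+h)$, convexity gives $V(y)-V(\tilde y)\le h(V(x)-V(y))\le hV(x)$. Thus
$$(W-\tilde W)u\le hV(x)u+2u\log(\tilde u/u)\le hV(x)u+2(\tilde u-u).$$
Using $\tilde W\ge6$, we obtain $\tilde u-u\le hV(x)u$. Since $u<\tilde u<1$, the right side is at most $hA(x)\sqrt{\tilde u}$. This is again a contradiction. ∎

## 3. Proof of Theorem A, parts 1 and 2

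If $u$ is a solution, then $w=-\log u$ is $C^3$ by Schauder theory, and $\Delta w=|\nabla w|^2-2w-V$. With $L=\Delta-2\nabla w\cdot\nabla$, it follows that
$$L(\nabla w)=-2\nabla w-\nabla V,\qquad L(1/u)=-W/u. \tag{5}$$

Let $u_0,u_1$ be solutions, possibly equal, with corresponding $w_i$ and $W_i$. Fix $\eta>0$. On $\Omega\times\Omega$ define
$$z=y-x,\qquad R(z)=\sqrt{|z|^2+\eta^2},\qquad P=\nabla w_1(y)-\nabla w_0(x),$$
$$Z(x,y)=P\cdot\nabla R(z)-R(z).$$
Note that $\nabla R=z/R$ and that $\nabla^2R$ is positive definite. We use the degenerate elliptic operator
$$\mathcal G=\sum_{j=1}^N(\partial_{x_j}+\partial_{y_j})^2-2\nabla w_0(x)\cdot\nabla_x-2\nabla w_1(y)\cdot\nabla_y .$$

**Step 1: $Z$ is a supersolution.** The fields $\partial_{x_j}+\partial_{y_j}$ annihilate every function $f(z)$. Hence $\mathcal Gf(z)=-2P\cdot\nabla f(z)$, and $\mathcal G$ obeys the first-order product rule when one factor is a function of $z$. By (5),
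$$\mathcal GP=-2P-\big(\nabla V(y)-\nabla V(x)\big).$$
In $\mathcal GZ$, the term $-2P\cdot\nabla R$ coming from $\mathcal GP$ cancels $-\mathcal GR=2P\cdot\nabla R$. What remains is
$$\mathcal GZ=-2\nabla^2R(P,P)-\frac{(\nabla V(y)-\nabla V(x))\cdot(y-x)}{R}\le-2\nabla^2R(P,P)\le0. \tag{6}$$

**Step 2: $Z$ attains its infimum.** Let $\Lambda=1/u_0(x)+1/u_1(y)$. It is bounded below by a positive constant, and its sublevel sets are compact in $\Omega\times\Omega$. By Lemma 1, with a common $C_0$,
$$P\cdot z=\nabla w_1(y)\cdot(y-x)+\nabla w_0(x)\cdot(x-y)\ge-\frac{A(x)}{\sqrt{u_1(y)}}-\frac{A(y)}{\sqrt{u_0(x)}}.$$
The decay in Lemma 1 and the growth bound on $V$ give $A(x)+A(y)+R\le C\Lambda^{1/4}$. Since $R\ge\eta$, we get $Z\ge-C_\eta\Lambda^{3/4}$. Thus, for each $\epsilon>0$, the function $Z+\epsilon\Lambda$ attains its minimum at some point $(x_\epsilon,y_\epsilon)$.

At that point $\mathcal G(Z+\epsilon\Lambda)\ge0$, so $\mathcal G\Lambda\ge0$ by (6). By (5) and $V\ge0$,
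$$\frac{\log u_0(x_\epsilon)}{u_0(x_\epsilon)}+\frac{\log u_1(y_\epsilon)}{u_1(y_\epsilon)}\ge0.$$
The function $(\log s)/s$ is bounded above and tends to $-\infty$ as $s\downarrow0$. So $(x_\epsilon,y_\epsilon)$ stays in a compact subset of $\Omega\times\Omega$ that does not depend on $\epsilon$.

For all $(x,y)$ we have $Z(x_\epsilon,y_\epsilon)\le Z(x,y)+\epsilon\Lambda(x,y)$. Hence any limit point $(x_*,y_*)$ as $\epsilon\to0$ minimizes $Z$.

**Step 3: the minimum propagates.** We use Nirenberg's strong maximum principle [Ni] in the following form. Suppose $Z\in C^2$ satisfies
$$\Delta_xZ+b\cdot\nabla_xZ+b'\cdot\nabla_zZ\le0$$
in an open set of $(x,z)$-space, with continuous $b,b'$, and attains its minimum at $(x_*,z_*)$. Then $Z$ is constant on the component of the slice $\{z=z_*\}$ containing that point.

In the variables $(x,z)$, the operator $\mathcal G$ has this form. Let $z_*=y_*-x_*$. Then $(x,x+z_*)$ minimizes $Z$ for every $x$ in the convex set $O=\Omega\cap(\Omega-z_*)$. At a minimum $\mathcal GZ\ge0$, so (6) forces $P=0$. Therefore, for some $c>0$,
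$$u_1(x+z_*)=c\,u_0(x)\qquad\text{for all }x\in O.$$

If $O\ne\Omega$, there is a point $\bar x\in\Omega\cap\partial O$, and then $\bar x+z_*\in\partial\Omega$. As $x\to\bar x$ in $O$, the left side tends to $0$ and the right side does not. Hence $O=\Omega$. In the same way $O=\Omega-z_*$, so $\Omega+z_*=\Omega$.

Equation (1) now gives $V(x+z_*)-V(x)=\log c^2$. Iterating in both directions and using $V\ge0$, we find $c=1$. This proves part 1.

**Step 4: log-concavity.** Take $u_0=u_1=u$. The compact sets $\{u\ge\delta\}$ are invariant under translation by $z_*$, so $z_*=0$. Thus $\min Z=-\eta$, that is, $P\cdot z\ge R(R-\eta)$. Letting $\eta\to0$ gives
$$(\nabla w(y)-\nabla w(x))\cdot(y-x)\ge|y-x|^2.$$
This proves part 2. ∎

## 4. Proof of Theorem A, part 3, and of the Corollary

Let $(\Omega,V)$ be confining. No nonzero translation preserves it, so uniqueness follows from part 1.

**Existence.** This step is standard. For $\|\phi\|_2=1$, the Gagliardo–Nirenberg inequality gives
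$$\int(\phi^2\log\phi^2)_+\le C\int|\phi|^{2+1/N}\le C\|\nabla\phi\|_2^{1/2}.$$
So along a minimizing sequence for (2), $\int(|\nabla\phi|^2+V\phi^2)$ is bounded. By confinement the sequence is precompact in $L^2\cap L^{2+1/N}$, and Fatou's lemma yields a minimizer $\phi\ge0$.

For any such minimizer, $u=e^{\mu/2}\phi$ satisfies the equation in (1) weakly. Since $-\Delta u\le Cu^{1+1/N}$, local subsolution estimates show that $u$ is bounded and tends to $0$ at infinity. Barriers on supporting half-spaces show that $u$ tends to $0$ at $\partial\Omega$.

Vázquez's strong maximum principle [Va] gives $u>0$. It applies because locally $\Delta u\le u(C+|\log u^2|)$ and $\int_0 ds/(s\sqrt{|\log s|})=\infty$. So $u$ is the solution of (1), and $\int u^2=e^\mu$.

**Strictness.** Put $H=\nabla^2w$. We show that $H>I$ on some nonempty open set.

The function $g=w-|x|^2/2$ is convex and tends to $+\infty$ at each point of $\partial\Omega$. If $\det\nabla^2g\equiv0$, then $\nabla g(\Omega)$ has measure zero by the area formula.

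In that case $\nabla g(\Omega)$ lies in a hyperplane. Otherwise it would contain the vertices of a nondegenerate simplex. For $\xi$ inside that simplex, $g(x)-\xi\cdot x$ would be coercive and would have an interior minimum, so $\xi\in\nabla g(\Omega)$.

Thus $\partial_eg$ is constant for some unit vector $e$. Since $g$ blows up on $\partial\Omega$, the set $\Omega$ is a union of lines parallel to $e$. Inserting $\partial_ew=x\cdot e+\text{const}$ in (5) gives $\partial_eV=0$. This contradicts confinement.

**Spectrum.** The Friedrichs extension of $-\Delta+W$ has compact resolvent, because $W$ is bounded below and tends to $+\infty$ at infinity. Its quadratic form is $\int u^2|\nabla(\phi/u)|^2$.

Testing (1) with $(u-\delta)_+$ shows that $\nabla u\in L^2$. The form at $(u-\delta)_+$ equals $\int_{u>\delta}\delta^2|\nabla u|^2/u^2$, which tends to $0$ with $\delta$. So $u$ is an eigenfunction with eigenvalue $0$.

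Let $\phi\perp u$ be an eigenfunction with eigenvalue $\sigma$, and put $f=\phi/u$. The Brascamp–Lieb inequality [BL] says that
$$\int f^2e^{-U}\le\int(\nabla^2U)^{-1}(\nabla f,\nabla f)\,e^{-U}$$
on a convex set, provided $\nabla^2U>0$ and $\int fe^{-U}=0$. With $U=2w$ it gives
$$2\int f^2u^2\le\int H^{-1}(\nabla f,\nabla f)\,u^2\le\int|\nabla f|^2u^2=\sigma\int f^2u^2 .$$
Hence $\sigma\ge2$.

If $\sigma=2$, then $\nabla f=0$ on the open set $\{H>I\}$. Since $Lf=-2f$, also $f=0$ there. Unique continuation gives $\phi\equiv0$, which is impossible. So $-\Delta+W-2$ has the simple eigenvalue $-2$, and all its other eigenvalues are positive. ∎

**Proof of the Corollary.** Existence for subcritical $p$ is classical. After a dilation and multiplication by a constant, the equation becomes $-\Delta u=f_p(u)$ with $f_p(s)=\frac2{p-1}(s^p-s)$.

Suppose $u_n\ne\tilde u_n$ are solutions with $p_n\downarrow1$. By [GMS, Theorem 1.3], any such sequence of solutions has a subsequence converging uniformly to a solution of (1) with $V=0$. By Theorem A, both sequences converge to the same $u$.

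The function $\phi_n=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_2$ solves $-\Delta\phi_n=c_n\phi_n$, where $c_n$ is a difference quotient of $f_{p_n}$. The $c_n$ are uniformly bounded above and converge locally uniformly to $\log u^2+2$. Hence
$$\int\big(|\nabla\phi_n|^2+(c_n)_-\phi_n^2\big)\le C.$$
A weak limit $\phi\in H^1_0$ satisfies $\|\phi\|_2=1$, $\int|W|\phi^2<\infty$ and $(-\Delta+W-2)\phi=0$. This contradicts part 3. ∎

## 5. Proof of Theorem B

Let $\Omega_t=(1-t)\Omega_0+t\Omega_1$, and let $\Omega\supset\Omega_t$ be any smooth bounded convex domain. Let $u=e^{-w}$ and $u_i=e^{-w_i}$ be the solutions of (1) with $V=0$ on $\Omega$ and $\Omega_i$. Put $M=\int u^2$ and $M_i=\int u_i^2$. We first show that $M\le M_0^{1-t}M_1^t$.

By Theorem A, $\nabla w$ and $\nabla w_i$ are diffeomorphisms onto $\mathbb R^N$. As in the classical proofs (see [Co]), we match points with equal gradients. Set
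$$\Phi_i=(\nabla w_i)^{-1}\circ\nabla w,\qquad H=\nabla^2w,\qquad H_i=(\nabla^2w_i)\circ\Phi_i,\qquad B_i=H^{1/2}H_i^{-1}H^{1/2}.$$
Then $D\Phi_i=H_i^{-1}H$. The equation $\Delta w=|\nabla w|^2-2w$ gives $2(w-w_i\circ\Phi_i)=\operatorname{tr}(H_i-H)$. Changing variables,
$$M_i=\int_\Omega u^2e^{E_i},\qquad E_i=\operatorname{tr}\big(H(B_i^{-1}-I)\big)+\log\det B_i .$$
Because $H\ge I$ and $B_i+B_i^{-1}-2I\ge0$,
$$\begin{aligned}E_i+\operatorname{tr}\big((H-I)(D\Phi_i-I)\big)&=\operatorname{tr}\big(H(B_i+B_i^{-1}-2I)\big)-\operatorname{tr}(B_i-I-\log B_i)\\&\ge\operatorname{tr}(B_i^{-1}-I+\log B_i)\ge0.\end{aligned}$$

Put $X(x)=(1-t)\Phi_0(x)+t\Phi_1(x)-x$ and $S=u^2(H-I)$. Translate so that $0\in\Omega_t$. For $0<s<1$, Hölder's inequality and $e^\tau\ge1+\tau$ give
$$M_0^{1-t}M_1^t\ge\int_{s\Omega}u^2e^{(1-t)E_0+tE_1}\ge\int_{s\Omega}u^2-\int_{s\Omega}\operatorname{tr}(S\,DX). \tag{7}$$
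By (5), $\operatorname{div}S=u^2(\nabla\Delta w-2H\nabla w+2\nabla w)=0$. So the last integral in (7) equals $\int_{\partial(s\Omega)}X\cdot S\nu$.

Schauder theory gives $u\in C^2(\overline\Omega)$. Therefore $S=\nabla u\otimes\nabla u-u\nabla^2u-u^2I$ is continuous on $\overline\Omega$, and it equals $|\nabla u|^2\nu\otimes\nu$ on $\partial\Omega$.

Since $x+X(x)\in\Omega$, the field $X$ is bounded and $X\cdot\nu\le C(1-s)$ on $\partial(s\Omega)$. The boundary integral thus has nonpositive upper limit as $s\uparrow1$. By (7), $M\le M_0^{1-t}M_1^t$, that is,
$$\mu(\Omega,0)\le(1-t)\mu(\Omega_0,0)+t\mu(\Omega_1,0).$$

Finally, for $r>1$ choose $\Omega$ with $\Omega_t\subset\Omega\subset r\Omega_t$, and let $\phi$ be the minimizer on $\Omega$. The test function $r^{N/2}\phi(rx)$ shows that
$$\mu(\Omega_t,0)\le\mu(\Omega,0)+(r^2-1)\|\nabla\phi\|_2^2 .$$
The norm $\|\nabla\phi\|_2$ stays bounded as $r\downarrow1$, by the first inequality of Section 4. Letting $r\downarrow1$ finishes the proof. ∎

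## 6. Proof of Theorem C

We prove uniqueness for the more general problem
$$u''+(N-1)k\,u'-\lambda u+u^p=0,\quad u>0\text{ on }(a,b),\quad u(a)=u(b)=0, \tag{8}$$
where $k\in C^1[a,b]$ and
$$B:=-N(k'+k^2)-(p-1)\lambda\ge0.$$
For $k=\cot\theta$ we have $B=N-(p-1)\lambda$. Put
$$s=\frac{Np}{N+2},\qquad \kappa=\frac{(N-2)p}{N+2}\in[0,1],\qquad\text{so that }2s=p+\kappa.$$
For a solution $u$ of (8), define
$$y=u'/u,\qquad T=u^{p-1}-\lambda+sy^2+Nky.$$
The equation becomes $y'=-T+(s-1)y^2+ky$.

Now differentiate $T$ and substitute $u^{p-1}=T+\lambda-sy^2-Nky$. The coefficient of $ky^2$ is $(N+2)s-Np=0$, and we obtain
$$T'=-\big((1+\kappa)y+Nk\big)T-y\big(B+s(1-\kappa)y^2\big). \tag{9}$$

**Step 1: $T>0$ on $(a,b)$.** At a maximum point $\theta_0$ of $u$ we have $y=0$ and $T=-y'\ge0$. Equality would give $u'=0$ and $u^{p-1}=\lambda$ there, so $u$ would be constant. Hence $T(\theta_0)>0$, and $y<0$ just to the right of $\theta_0$.

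By (9), $T$ stays positive to the right of $\theta_0$ as long as $y\le0$. At a first return of $y$ to $0$ we would have $y'=-T<0$, which is impossible. The argument to the left of $\theta_0$ is symmetric.

**Step 2: a supersolution.** Let $J=\exp\big((N-1)\int_a^\theta k\big)$, and define
$$\mathcal Mm=\Big(\frac{m'}{Ju^{p+1}}\Big)'+\frac{(p-1)m}{Ju^2},\qquad \bar m=J^{N/(N-1)}u^{2s}.$$
With $\gamma=\bar m'/\bar m=Nk+2sy$, we have
$$\begin{aligned}\frac{Ju^{p+1}}{\bar m}\,\mathcal M\bar m&=\gamma'+\gamma\big(k-(1-\kappa)y\big)+(p-1)u^{p-1}\\&=-B-(1+\kappa)T-3s(1-\kappa)y^2<0.\end{aligned}$$
In the second equality the coefficient of $ky$ is $2(N+2)s-2Np=0$.

**Step 3: the linearized solution.** Let $\phi$ solve
$$\phi''+(N-1)k\phi'+(pu^{p-1}-\lambda)\phi=0,\qquad\phi(a)=0,\quad\phi'(a)=1.$$
We claim that $\phi(b)<0$.

The Wronskian $m=J(u'\phi-u\phi')$ satisfies $m'=(p-1)Ju^p\phi$ and $(\phi/u)'=-m/(Ju^2)$. Hence $\mathcal Mm=0$. Put
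$$\omega=\frac{m'\bar m-m\bar m'}{Ju^{p+1}},\qquad\text{so that }\omega'=-m\,\mathcal M\bar m .$$
Near $a$ we have $m>0$, $m'=O((\theta-a)^{p+1})$ and $m=O((\theta-a)^{p+2})$. Thus $\omega=O((\theta-a)^{2s})\to0$.

By Step 2, as long as $m>0$ the function $\omega$ is positive and increasing, and so $m/\bar m$ is increasing. Consequently $m>0$ on all of $(a,b)$.

Since $m(b)=J(b)u'(b)\phi(b)$ and $u'(b)<0$, we get $\phi(b)\le0$. If $\phi(b)=0$, the same asymptotics would give $\omega\to0$ at $b$. This is impossible because $\omega$ is positive and increasing. The claim follows.

**Step 4: shooting.** For $\alpha>0$, let $u_\alpha$ solve the ODE in (8), with nonlinearity $|u|^{p-1}u$ and data $u_\alpha(a)=0$, $u_\alpha'(a)=\alpha$. An energy estimate shows that $u_\alpha$ exists on $[a,b]$. Its zeros are simple.

Let $\zeta(\alpha)$ be its first zero in $(a,b]$, when there is one. Step 3, applied on $(a,\zeta(\alpha))$, gives $\partial_\alpha u_\alpha(\zeta(\alpha))<0$.

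Suppose $\zeta(\alpha_0)=b$. Then $\zeta<b$ on some maximal interval $(\alpha_0,\alpha_1)$, and on this interval
$$\zeta'=-\frac{\partial_\alpha u_\alpha(\zeta)}{u_\alpha'(\zeta)}<0.$$
If $\alpha_1$ were finite, the limit of $\zeta$ at $\alpha_1$ would be a zero of $u_{\alpha_1}$ in $(a,b)$. This zero is simple and would persist beyond $\alpha_1$, contradicting maximality. So $\zeta(\alpha)<b$ for all $\alpha>\alpha_0$. Uniqueness follows.

**Sharpness.** Assume $(N-2)p<N+2$ and $(p-1)\lambda>N$. Consider the quotient
$$Q(U)=\|U\|_{p+1}^{-2}\int_{\mathbb S^N}\big(|\nabla U|^2+\lambda U^2\big).$$
Let $q$ be its infimum over radial functions, and let $q_e$ be its infimum over radial functions that are even about the equator. By compactness, $q_e$ is attained by some $U\ge0$.

If $U$ is constant, the second variation in the direction $\cos\theta$ is a positive multiple of $N-(p-1)\lambda<0$. If $U$ is not constant, its nontrivial superlevel sets are not geodesic balls. The Pólya–Szegő inequality for its symmetric decreasing rearrangement is then strict. In both cases $q<q_e$.

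Points have zero capacity, so the radial Dirichlet infimum on $(\varepsilon,\pi-\varepsilon)$ tends to $q$ as $\varepsilon\to0$. The even infimum on that annulus is at least $q_e$. For small $\varepsilon$, a radial minimizer is therefore not even. After normalization, this minimizer, its reflection and an even minimizer are three distinct solutions of (3). ∎

## References

- [AC] B. Andrews, J. Clutterbuck, *Proof of the fundamental gap conjecture*, J. Amer. Math. Soc. 24 (2011).
- [BC] D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, *Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains*, arXiv:2612.01713.
- [BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).
- [Bo] C. Borell, *Diffusion equations and geometric inequalities*, Potential Anal. 12 (2000).
- [BV] M.-F. Bidaut-Véron, L. Véron, *Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations*, Invent. Math. 106 (1991).
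- [CL] H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, *Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains*, arXiv:2611.39692.
- [Co] A. Colesanti, *Brunn–Minkowski inequalities for variational functionals and related problems*, Adv. Math. 194 (2005).
- [Da] E. N. Dancer, *The effect of domain shape on the number of positive solutions of certain nonlinear equations*, J. Differential Equations 74 (1988).
- [DGP] L. Damascelli, M. Grossi, F. Pacella, *Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).
- [DMS] P. d'Avenia, E. Montefusco, M. Squassina, *On the logarithmic Schrödinger equation*, Commun. Contemp. Math. 16 (2014).
- [GMS] M. Gallo, S. Mosconi, M. Squassina, *Power law convergence and concavity for the logarithmic Schrödinger equation*, arXiv:2411.01614.
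- [GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979).
- [Gr] M. Grossi, *A uniqueness result for a semilinear elliptic equation in symmetric domains*, Adv. Differential Equations 5 (2000).
- [Li] C.-S. Lin, *Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$*, Manuscripta Math. 84 (1994).
- [LMZ] B. Li, J. Mederski, X. Zeng, *Ground states and sharp logarithmic Sobolev inequalities for logarithmic Schrödinger equations with partial confinement*, arXiv:2610.13887.
- [Ni] L. Nirenberg, *A strong maximum principle for parabolic equations*, Comm. Pure Appl. Math. 6 (1953).
- [STW] N. Shioji, S. Tanaka, K. Watanabe, *Uniqueness and multiple existence of positive radial solutions of the Brezis–Nirenberg problem on annular domains in $\mathbb S^3$*, arXiv:2412.15680.
- [SW] N. Shioji, K. Watanabe, *Uniqueness and nondegeneracy of positive radial solutions of $\operatorname{div}(\rho\nabla u)+\rho(-gu+hu^p)=0$*, Calc. Var. Partial Differential Equations 55 (2016).
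- [Tr] W. C. Troy, *Uniqueness of positive ground state solutions of the logarithmic Schrödinger equation*, Arch. Ration. Mech. Anal. 222 (2016).
- [Va] J. L. Vázquez, *A strong maximum principle for some quasilinear elliptic equations*, Appl. Math. Optim. 12 (1984).
- [ZZ] C. Zhang, L. Zhang, *Qualitative analysis on logarithmic Schrödinger equation with general potential*, arXiv:2109.14858.
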